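\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\setlist[enumerate]{leftmargin=*,label={\rm \alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{scheduler}[theorem]{Scheduler}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\ret}{\mathsf{ret}}

\title{When to Turn Back on an Open Tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the open online Traveling Salesperson Problem (TSP), requests appear over time in a metric space, and $k$ unit-speed servers must visit all of them as early as possible, with no obligation to return home. The best competitive ratio known in general metrics is $1+\sqrt2\approx2.414$, due to Lipmann (2003) for one server and to Bonifaci and Stougie (2009) for several. The known lower bounds are $2.034$ for one server and $2$ for several.

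We determine whether $1+\sqrt2$ is the right constant, and the answer depends on the number of servers. (1) For one server it is not: we give a deterministic scheduler with competitive ratio $(4+\sqrt7)/3<2.216$ in every geodesic metric space. (2) For many servers it is: every deterministic scheduler for $k\ge2$ servers has ratio at least $1+\sqrt2-\frac1{10}(2/3)^{k-1}$, even on trees. Two servers already force a ratio above $2.372$. The single-server bound extends to open online dial-a-ride with preemption or with unbounded capacity. Our scheduler adapts a technique that Sheffield and Westover developed for deciding when to abandon a parallel implementation of a task.
\end{abstract}

\section{Introduction}
\subsection{Background}

A vehicle that sets out on a tour may soon hear of a request that makes a different tour preferable. It can turn back and lose the progress it has made, or carry on and risk ending far from where it is needed. Waiting at the depot avoids both dangers, but only for so long.

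Ausiello, Feuerstein, Leonardi, Stougie and Talamo \cite{AFLST} captured this tension in the \defn{online TSP}, which comes in two versions.
\begin{enumerate}
\item In the \defn{closed} version, the cost is the time at which the server has visited every request and is back at the origin.
\item In the \defn{open} version, the cost is the time at which the last request is visited.
\end{enumerate}
They showed that the optimal deterministic competitive ratio of the closed version is $2$, and that the ratio of the open version lies between $2$ and $2.5$. Lipmann \cite{Lip} lowered the upper bound to $1+\sqrt2$. His server goes home whenever a request arrives, and leaves again when the clock reaches $\sqrt2$ times the optimal cost of the known requests. Bjelde et al.\ \cite{Bje} solved the open version on the real line, where the optimal ratio is about $2.0346$ (usually quoted as $2.04$). Bonifaci and Stougie \cite{BS} studied $k$ servers and placed the ratio between $2$ and $1+\sqrt2$. To our knowledge, the upper bound $1+\sqrt2$ has not been improved in general metrics for any number of servers, nor has the lower bound $2$ for $k\ge2$.

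\subsection{This Work}

Let $\rho_k$ be the optimal deterministic competitive ratio for the open online TSP with $k$ servers in general metrics. We prove that
\[
\rho_1\le\frac{4+\sqrt7}{3}
\qquad\text{and}\qquad
\lim_{k\to\infty}\rho_k=\sup_k\rho_k=1+\sqrt2 .
\]
Thus the classical bound can be beaten with one server, and is exactly optimal among guarantees that hold for every number of servers. We do not determine $\rho_k$ exactly for any fixed $k$. Table~\ref{tab:main} shows what remains of the gaps.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Servers} & \textbf{Previous Bounds} & \textbf{Lower Bound} & \textbf{Upper Bound}\\ \hline
$1$ & $[2.034,\,1+\sqrt2]$ & $2.034$ \cite{Bje} & $\mathbf{2.216}$ * \\ \hline
$2$ & $[2,\,1+\sqrt2]$ & $\mathbf{2.372}$ * & $1+\sqrt2$ \cite{BS}\\ \hline
$3$ & $[2,\,1+\sqrt2]$ & $\mathbf{2.401}$ * & $1+\sqrt2$ \cite{BS}\\ \hline
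$k\ge2$ & $[2,\,1+\sqrt2]$ & $1+\sqrt2-\frac1{10}(2/3)^{k-1}$ * & $1+\sqrt2$ \cite{BS}\\ \hline
\end{tabular}
\caption{Deterministic competitive ratios in general metrics. Starred entries are new.}
\label{tab:main}
\end{table}

Our scheduler follows an approach of Sheffield and Westover \cite{SW}. It gives up on its tour exactly when starting over is projected to finish within the target ratio of the optimal cost of the requests seen so far. Its analysis rests on an invariant that holds against \emph{every} offline solution at once, so it does not matter how much the optimal solution changes between arrivals.

The difficulty lies in the arrivals for which starting over is too slow. The server must then finish its old tour and append the new requests, and further requests may arrive while it does so. We handle this by having the server walk \emph{backward} along its tour after every arrival, even when it cannot get home in time. It turns around at the last moment that still lets it finish the lengthened tour. If the optimal cost grows in the meantime, the server is already on its way home. If not, the lengthened tour satisfies the same invariant as the original one.

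The invariant exploits the fact that an offline server must also visit the point where our tour ends. With several servers this fact loses its force, since a single offline server can visit the endpoints of all the online tours. Our lower bound is built on that observation.

The single-server scheduler also handles transportation requests, if preemption is allowed or the capacity is unbounded. This improves the ratio $1+\sqrt2$ of Bjelde et al.\ \cite{Bje} for those problems.

\subsection{Related Work}

Waiting at the origin for a time proportional to the length of the next tour is an old idea in online routing \cite{AKR,Lip}. The closest predecessor of our scheduler is \textsc{Lazy}, introduced by Balig\'acs, Disser, Mosis and Weckbecker \cite{BDMW} for non-preemptive open dial-a-ride. \textsc{Lazy} returns home if it can get there by $\alpha$ times the current optimal cost, and otherwise carries on with its schedule. Balig\'acs, Disser, Soheil and Weckbecker \cite{BDSW} showed that its competitive ratio is about $2.457$ for the best $\alpha$, which solves $\alpha^2=\alpha+2/3$. The same constant $2/3$ appears in our Lemma~\ref{lem:restart}, and we do not claim that estimate as new. What we add is the unconditional retreat, together with an invariant that survives any number of lengthenings.

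Better ratios are known in special spaces. For one server on the half-line, Balig\'acs, Disser and Thelen \cite{BDT} recently proved bounds of $1.646$ and $1.75$. For $k$ servers on the line, Bonifaci and Stougie \cite{BS} achieve $1+O((\log k)/k)$. So a large fleet makes the problem easier on the line, whereas our results show that $\rho_k>\rho_1$ for every $k\ge2$.

The scheduling problem studied in \cite{SW} has since been solved tightly by Jeang and Podolskii \cite{JP}. Neither paper considers routing.

\subsection{Open Questions}

\begin{question}
What is $\rho_1$?
\end{question}
Appendix~\ref{app:barrier} shows that our ratio is optimal among schedulers that make no move until the clock reaches the current optimal cost. An improvement will have to make use of that initial period.

\begin{question}
Is $\rho_k<1+\sqrt2$ for every fixed $k$?
\end{question}
By our lower bound, any such improvement is exponentially small in $k$.

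\begin{question}
Can the ratio $2.457$ be improved for non-preemptive dial-a-ride with finite capacity?
\end{question}
Our scheduler does not apply there, because a loaded server cannot undo a pickup.

\section{Preliminaries}
\subsection{The Open Online TSP}

Fix a metric space $(X,d)$ with an origin $o$, and write $|x|=d(o,x)$. As is usual for this problem, the space is geodesic: any two points $x,y$ are joined by a path of length $d(x,y)$, and a server may stop or turn around anywhere. A \defn{trajectory} is a $1$-Lipschitz map from a time interval starting at $0$ into $X$ whose initial point is $o$.

An instance is a finite set of \defn{requests}, each with a location in $X$ and a release time. A request is \defn{served} at the first moment, no earlier than its release, at which a server is at its location. A solution consists of $k$ trajectories that together serve all requests, and its cost is the time at which the last request is served.

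An online \defn{scheduler} learns of each request at its release time. It is $c$-competitive if on every instance its cost is at most $c$ times the optimal cost with $k$ servers. All schedulers in this paper are deterministic. Like the earlier results quoted above, ours place no limit on computation. Formally, $\rho_k$ is the infimum of all $c$ such that every geodesic space admits a $c$-competitive scheduler for $k$ servers.

\subsection{Connection to Serial--Parallel Scheduling}

In the problem of Sheffield and Westover \cite{SW}, each task runs either on one shared fast machine or on a slow machine of its own. Their never-committing scheduler cancels a task's work on the fast machine once a fresh start on a slow machine would end within $1.5$ times the optimum of the tasks seen so far. For us the fresh start consists of returning to the origin and running the current optimal tour, and we apply the same test to it.

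Their instantly-committing scheduler is analyzed by proving one inequality against all competing schedules, and later instantiating it with whichever schedule has become optimal. Condition (b) in Section~\ref{sec:one} plays this role here. We borrow these two ideas, but none of their results.

\subsection{Notation}

Let $\C^t$ be the optimal cost of the requests released by time $t$, and let $\opt(t)$ be a fixed solution attaining it. Both are available to a scheduler at time $t$. The function $\C^t$ is nondecreasing, and $\C^t\ge t$ whenever $t$ is a release time.

Let $\alpha=(1+\sqrt7)/3\approx1.2153$ be the positive root of $3\alpha^2=2\alpha+2$, and put
\[
\rho=1+\alpha=\frac{4+\sqrt7}{3},\qquad \theta=\frac{\alpha}{2-\alpha}\approx1.5486 .
\]
We will use the identities
\begin{equation}\label{eq:id}
(2-\alpha)\theta=\alpha,\qquad (2-\alpha)(\theta-1)=2\alpha-2,\qquad \alpha(\theta-1)=\tfrac23 .
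\end{equation}
The first two restate the definition of $\theta$, and the third is the equation defining $\alpha$.

\section{A $2.216$-Competitive Single-Server Scheduler}\label{sec:one}

This section describes a scheduler $\ret$ for one server and proves that it is $\rho$-competitive.

At all times $\ret$ holds a \defn{plan} $(\psi,L,D,G,K)$. Here $\psi:[0,L]\to X$ is a trajectory, which we call the \defn{route}, and $D\ge0$ is the \defn{delay}. A server \defn{advancing} on the plan is at $\psi(\min(\tau-D,L))$ at time $\tau\ge D$. We write $e=\psi(L)$ for the endpoint of the route. The numbers $G$ and $K$ record how close offline solutions must come to $e$.

A plan is \defn{sound} for a set $R$ of requests with optimal cost $C$ if the following hold.
\begin{enumerate}
\item The route passes through the location of every request of $R$, and $D+L=\rho C$.
\item For every trajectory $\sigma$ that serves $R$ by some time $C'$, there is a time $s\in[K,C']$ with
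\[ d(e,\sigma(s))\le K-G. \]
\item We have $0\le G\le L$, $\ L-G\le(\theta-1)D$, and $(2-\alpha)K\le D$.
\end{enumerate}
Informally, (b) says that a server standing at $e$ has a head start of $G$ on any offline solution. Condition (c) says that the delay is large compared with the part of the route that this head start does not repay.

New plans are formed in two ways. In both, $\tau$ is the current time, $C=\C^\tau$, and $\sigma=\opt(\tau)$.

\medskip\noindent\textbf{Restart.} The new plan has
\[ \psi'=\sigma,\qquad L'=C,\qquad D'=\alpha C,\qquad G'=C/3 .\]
We set $K'=C/3$ if $|\sigma(C)|\ge C/3$, and $K'=C$ otherwise.

\medskip\noindent\textbf{Extension.} Let $(\psi,L,D,G,K)$ be the current plan, and let $t\le\tau$ be the first release time after it was adopted. Call the requests released in $[t,\tau]$ \defn{new}. The route $\psi'$ has three parts. It first traverses $\psi$. It then goes from $e$ to $\sigma(t)$, taking time exactly $t-G$. Finally it copies $\sigma$ over the interval $[t,C]$, except that it stands still once $\sigma$ has served the last new request. We set
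\[ L'=L+C-G,\qquad D'=\alpha C-(L-G),\qquad G'=K'=t . \]
Lemma~\ref{lem:extend} will show that time $t-G$ is enough for the middle part whenever we use this construction.

\begin{scheduler}\label{alg:ret}
The server begins by advancing on the trivial plan, with $L=D=0$.
\begin{itemize}
\item If a request is released at a time $t$ while the server is advancing, set $H=t+\min(t-D,L)$ and begin to \defn{retreat}. A retreating server is at $\psi(\max(H-\tau,0))$ at time $\tau$. Releases during the retreat do not change $t$ or $H$.
\item At each time $\tau$ of the retreat, choose a candidate plan and a \defn{turning time} $T$:
\begin{itemize}
\item If $H+\C^\tau\le\rho\,\C^\tau$, take the restart plan and $T=D'$.
\item Otherwise, take the extension plan and $T=(H+D')/2$.
\end{itemize}
\item When $\tau=T$, adopt the candidate and advance on it. Requests released at time $\tau$ are taken into account before this test.
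\end{itemize}
\end{scheduler}

The retreat would bring the server home by time $H$, so $H+\C^\tau$ is the projected cost of starting over. The test for a restart can also be written as $H\le\alpha\C^\tau$. We first show that both kinds of candidate are sound.

\begin{lemma}\label{lem:restart}
The restart plan formed at time $\tau$ is sound for the set $R$ of requests released by time $\tau$.
\end{lemma}
\begin{proof}
Condition (a) is immediate. For (c), we have $L'-G'=2C/3=(\theta-1)D'$ by \eqref{eq:id}, and $(2-\alpha)K'\le C\le D'$.

For (b), let $\sigma'$ be any trajectory serving $R$. The endpoint $e'=\sigma(C)$ is the location of a request, since $\sigma$ serves its last request at time $C$. If $|e'|\ge C/3$, then $\sigma'$ serves that request at a time $s\ge C/3=K'$. At that time its distance from $e'$ is $0=K'-G'$.

Suppose instead that $|e'|<C/3$. Let $s$ be the time at which $\sigma'$ serves its last request of $R$, and let $z=\sigma'(s)$. Since $C$ is optimal, $s\ge C=K'$. The trajectory $\sigma$ visits $z$ on its way to $e'$, so $|z|+d(z,e')\le C$. Also $d(z,e')\le|z|+|e'|$. Adding the two inequalities gives
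\[ d(z,e')\le\tfrac12(C+|e'|)<\tfrac23C=K'-G'. \qedhere\]
\end{proof}

The next lemma is the heart of the analysis. A failed restart test tells us that $t$ is late and that $\C^\tau$ is not much larger than $t$, and these are the two things an extension needs.

\begin{lemma}\label{lem:extend}
Suppose that the current plan is sound for the requests released before $t$, and that $C=\C^\tau$ satisfies $\alpha C<H$. Then the extension plan is well defined and is sound for the requests released by time $\tau$. Moreover, $D\le D'\le\alpha C$.
\end{lemma}
\begin{proof}
Write $C=t+y$, where $y\ge0$ because $t$ is a release time. Since $H\le2t-D$, the hypothesis $\alpha C<H$ gives
\begin{equation}\label{eq:late}
D+\alpha y<(2-\alpha)t .
\end{equation}

\begin{claim}\label{clm:reach}
$d(e,\sigma(t))\le t-G$.
\end{claim}
\begin{proof}
By \eqref{eq:late}, the inequality $\alpha\ge2-\alpha$, and (c),
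\[ (2-\alpha)(t-y)\ge(2-\alpha)t-\alpha y>D\ge(2-\alpha)K .\]
Hence $K+y\le t$. The trajectory $\sigma$ serves all the old requests by time $C$, so (b) provides $s\in[K,C]$ with $d(e,\sigma(s))\le K-G$. If $s\le t$, then $|t-s|\le t-K$. If $s>t$, then $|t-s|\le y\le t-K$. In both cases
\[ d(e,\sigma(t))\le(K-G)+|t-s|\le t-G. \qedhere\]
\end{proof}

Thus $\psi'$ is a trajectory, and its duration is $L+(t-G)+(C-t)=L'$. It passes through the old requests in its first part. It passes through the new ones in its last part, because $\sigma$ cannot serve them before time $t$. Since $D'+L'=\rho C$, condition (a) holds.

The endpoint of $\psi'$ is the location of a new request. Every trajectory that serves this request is at that point at some time $s\ge t=K'$, and $K'-G'=0$. So (b) holds.

It remains to bound the new delay. We have $D'\le\alpha C$ because $G\le L$. Multiplying \eqref{eq:late} by $\theta$ gives $\alpha t>\theta D+\theta\alpha y$. Together with $L-G\le(\theta-1)D$, this yields
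\begin{equation}\label{eq:delay}
D'=\alpha t+\alpha y-(L-G)\ \ge\ D+(\theta+1)\alpha y .
\end{equation}
In particular $D'\ge D$.

\begin{claim}
The extension plan satisfies {\rm(c)}.
\end{claim}
\begin{proof}
We have $G'=t\ge0$ and $L'-G'=(L-G)+y\ge0$. By \eqref{eq:id}, $(\theta-1)(\theta+1)\alpha=\frac23(\theta+1)>1$. Hence \eqref{eq:delay} gives
\[ L'-G'\le(\theta-1)D+y\le(\theta-1)D' .\]
Finally, \eqref{eq:late} implies $D\le(2-\alpha)t$, so by \eqref{eq:id},
\[ D'\ge\alpha t-(\theta-1)D\ge\alpha t-(2\alpha-2)t=(2-\alpha)K'. \qedhere\]
\end{proof}
This proves the lemma.
\end{proof}

Next we check that the server can carry out its instructions.

\begin{lemma}\label{lem:turn}
Suppose that a retreat begins at time $t$, and that the current plan is either the initial one or is sound for the requests released before $t$. Then the retreat ends at a finite time $T$, with $T\ge D'$ and with the server at $\psi'(T-D')$. If an extension is adopted, then $T-D'\le\min(t-D,L)$.
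\end{lemma}
\begin{proof}
For the initial plan we have $H=t\le\alpha\C^t$, so every candidate is a restart. For a sound plan, Lemma~\ref{lem:extend} applies whenever the candidate is an extension.

We claim that every turning time computed during the retreat is at least $t$. For a restart, $T=\alpha C\ge H\ge t$. For an extension we must show $\min(t-D,L)+D'\ge t$. This follows from $D'\ge D$ and from $L+D'=\alpha C+G\ge t$.

The turning time is also a nondecreasing function of $C$. While $\alpha C<H$ it equals $\frac12(H+\alpha C-(L-G))$, which is less than $H$. Once $\alpha C\ge H$ it equals $\alpha C$. So a release never moves the turning time into the past. There are finitely many releases, so the clock eventually reaches $T$.

If a restart is adopted, then $T=D'\ge H$, and the server is at $o=\psi'(0)$. If an extension is adopted, then $D'<H$ and $t\le T$, so
\[ 0\le T-D'=H-T\le H-t=\min(t-D,L). \]
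The server is at $\psi(H-T)$. This point is $\psi'(T-D')$, because the two routes agree on $[0,L]$.
\end{proof}

\begin{theorem}\label{thm:one}
In every geodesic metric space, $\ret$ is a $\frac{4+\sqrt7}{3}$-competitive scheduler for the open online TSP with one server.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:restart}--\ref{lem:turn} and induction, the scheduler is well defined, and each adopted plan is sound for all requests released up to its adoption.

We must also check that no request is skipped. Give each request of the plan a \emph{position} in $[0,L]$ at which the route visits it. For a restart, use the time at which $\opt(\tau)$ serves it. For an extension, keep the old positions and place the new requests in the last part of the route. We claim that whenever the server is advancing and is at parameter $s$ of its route, all requests with position less than $s$ have been served.

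This is vacuous when a restart is adopted. When an extension is adopted, Lemma~\ref{lem:turn} shows that the server is at a parameter it had already reached by time $t$. The claim then carries over from the previous plan, since all new positions are at least $L$. Advancing preserves the claim, because every request of the plan has already been released.

After the final release, the server adopts a plan that is sound for the whole instance. It reaches the end of the route at time $D+L$, having served everything. By (a), this time is $\rho$ times the optimal cost.
\end{proof}

\begin{remark}
The ratio $\rho$ is attained by $\ret$ even on a single request away from the origin. More is true: Appendix~\ref{app:barrier} shows that no scheduler which waits at the origin until time $\C^t$ has a smaller ratio, whatever it does afterward.
\end{remark}

\section{An Asymptotically Tight Lower Bound for Many Servers}\label{sec:many}

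We now show that the improvement of Section~\ref{sec:one} is special to one server. The adversary releases a cluster of $k$ requests that $k$ offline servers finish by time $1$, and that a single offline server finishes by time $2$. The first fact forces the online scheduler to send many servers to the cluster. The second forbids it to have two of them there at once.

\begin{theorem}\label{thm:many}
For every $k\ge2$ there is a tree on which every scheduler for $k$ servers has competitive ratio at least
\[ \max\left\{\frac{\sqrt{33}-1}{2},\ \ 1+\sqrt2-\frac1{10}\Big(\frac23\Big)^{k-1}\right\}. \]
For $k\ge3$, the ratio is also at least $2.401$.
\end{theorem}
\begin{proof}
Let $\delta=1/(k-1)$. The tree consists of $2k$ half-lines joined at $o$. On each of them, at distance $1-\delta/2$ from $o$, we attach $k$ segments of length $\delta/2$. The free ends of these segments are the \defn{tips}. A \defn{branch} is a component of the tree with $o$ removed. Each branch has $k$ tips, which are at distance $1$ from $o$ and at distance $\delta$ from one another.

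Suppose that $\alg$ is $(2+b)$-competitive, where $0<b<\sqrt2-1$. Note that $b(2+b)<1$. At time $1$, choose a branch containing no server, and release a request at each of its tips. The optimal cost is $1$. Consider the run of $\alg$ in which nothing else is released. It serves the tips at times
\[ 2\le\tau_1\le\dots\le\tau_k\le2+b . \]
Say that a server is \defn{far} at time $t$ if its distance from $o$ exceeds $bt$. Since $b(2+b)<1$, a server is far whenever it serves a tip.

\begin{claim}\label{clm:far}
At each time $t\in[2,2+b]$, at most one server is far.
\end{claim}
\begin{proof}
Suppose that two servers are far at time $t$. Choose $k-1$ branches containing no server. At time $t$, release a request on each of their half-lines at distance $t$ from $o$. The enlarged instance has optimal cost $t$: one server visits all the requested tips by time $1+(k-1)\delta=2$, and the others go straight to the new requests.

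So $\alg$ has at most $(1+b)t$ time left. A far server needs more than that to reach any new request. Any server needs at least $3t$ to reach two of them. Hence $\alg$ serves at most $k-2$ of the new requests in time, a contradiction.
\end{proof}

Call $j\in\{1,\dots,k-1\}$ a \defn{handoff} if the tips served at $\tau_j$ and $\tau_{j+1}$ are served by different servers. Put $\kappa=(1-b)/(1+b)$.

\begin{claim}\label{clm:handoff}
If $j$ is a handoff, then $1/b-\tau_{j+1}\le\kappa\,(1/b-\tau_j)$.
\end{claim}
\begin{proof}
Let $A$ and $B$ be the servers concerned, in that order. Put $u=(1+\tau_j)/(1+b)$, which exceeds $\tau_j$ because $b\tau_j<1$. At any time $t\in[\tau_j,u)$, the distance of $A$ from $o$ is at least $1+\tau_j-t>bt$, so $A$ is far.

Server $B$ is far at time $\tau_{j+1}$, so Claim~\ref{clm:far} gives $\tau_{j+1}\ge u$. The same claim shows that $B$ is not far during $[\tau_j,u)$. By continuity, $B$ is within distance $bu$ of $o$ at time $u$. Therefore
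\[ \tau_{j+1}\ge u+(1-bu)=1+\kappa(1+\tau_j). \]
Since $1/b-1-\kappa=\kappa/b$, this is the desired inequality.
\end{proof}

If $j$ is not a handoff, then $\tau_{j+1}-\tau_j\ge\delta$. As $\tau_k-\tau_1\le b$, there are at most $b(k-1)$ such indices. The number $h$ of handoffs thus satisfies
\[ h\ge(1-b)(k-1)>(2-\sqrt2)(k-1). \]
The quantity $1/b-\tau_j$ is positive and nonincreasing in $j$, and it shrinks by a factor of at least $1/\kappa$ at each handoff. Hence $1/b-(2+b)\le\kappa^h(1/b-2)$, that is,
\begin{equation}\label{eq:fleet}
1-2b-b^2\le\kappa^h(1-2b).
\end{equation}

All three bounds follow from \eqref{eq:fleet}. First, $h\ge1$, so $(1+b)(1-2b-b^2)\le(1-b)(1-2b)$. This simplifies to $b^2+5b\ge2$, giving $2+b\ge(\sqrt{33}-1)/2>2.372$.

Second, $b>0.372$ implies $\kappa<1/2$ and $1-2b<0.256$. It also implies
\[ 1-2b-b^2=(\sqrt2-1-b)(\sqrt2+1+b)>2.78\,(\sqrt2-1-b). \]
Substituting in \eqref{eq:fleet}, and using $2-\sqrt2>\log_2(3/2)$, we obtain
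\[ 1+\sqrt2-(2+b)<\frac{2^{-h}}{10}<\frac1{10}\Big(\frac23\Big)^{k-1}. \]

Third, if $k\ge3$ then $h\ge2$. For $b=0.401$, the left side of \eqref{eq:fleet} exceeds $0.0371$ and the right side is below $0.0363$. So no scheduler is $2.401$-competitive.
\end{proof}

Bonifaci and Stougie \cite{BS} proved that $\rho_k\le1+\sqrt2$ for every $k$ (see Appendix~\ref{app:bs}). Together with Theorem~\ref{thm:many}, this determines the ratio for large fleets.

\begin{theorem}
We have $\lim_{k\to\infty}\rho_k=\sup_k\rho_k=1+\sqrt2$.
\end{theorem}

\section{Extending Beyond Point Requests}

In the \defn{open online dial-a-ride problem}, a request is an object that appears at a source at its release time and must be carried to a destination. The server has a capacity, and the cost is the time of the last delivery. In the \defn{preemptive} version, an object may be set down anywhere and collected later. The analysis of $\ret$ extends to this setting whenever a retreat can undo the work done along a route.

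\begin{theorem}
In every geodesic metric space, there is a $\frac{4+\sqrt7}{3}$-competitive scheduler for open online dial-a-ride with one server, provided that preemption is allowed or the capacity is unbounded.
\end{theorem}
\begin{proof}
A route now includes loading and unloading actions, and condition (a) requires it to deliver every object of $R$. A restart copies the actions of $\opt(\tau)$. An extension keeps the actions of the old route, and in its last part copies the actions of $\opt(\tau)$ on the new objects only. This is feasible: the old route ends with an empty server, and $\opt(\tau)$ does not touch a new object before time $t$.

Lemmas~\ref{lem:restart}--\ref{lem:turn} hold as before, reading ``delivered'' for ``served'' and ``destination'' for ``location''. Indeed, their proofs use only that a solution is at an object's destination when it delivers the object, and that this happens no earlier than the object's release.

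Suppose that preemption is allowed. While retreating, the server performs the actions of its route in reverse. It omits all actions on objects that have already been delivered. Then each undelivered object of the plan is always where the route prescribes at the server's current parameter, and every other undelivered object is at its source. In particular, all undelivered objects are at their sources when a restart is adopted. When an extension is adopted, they are where the extended route expects them. So the server can execute each plan that it adopts, and the proof of Theorem~\ref{thm:one} applies.

If the capacity is unbounded, preemption is unnecessary. The server follows the same trajectory, but keeps each object on board from its first pickup until its delivery.
\end{proof}

\appendix

\section{A Barrier Against Improved Single-Server Schedulers}\label{app:barrier}

Call a single-server scheduler \defn{patient} if it makes no move before the first time $t$, at or after the first release, with $t\ge\C^t$. Both $\ret$ and Lipmann's scheduler are patient. We show that $\ret$ is optimal in this class. The adversary below waits for the server to cross a moving threshold, in the style of the lower bounds for the line in \cite{Lip,Bje}.

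\begin{proposition}
No patient scheduler has competitive ratio less than $(4+\sqrt7)/3$, even on the real line.
\end{proposition}
\begin{proof}
Suppose that one does. Then there is a $b$ with $0<b<\alpha-1<0.2153$ such that, whenever the optimal cost is positive, the scheduler finishes strictly before $2+b$ times that cost. Since $(\alpha-1)(3\alpha+1)=1$, we have $b(4+3b)<1$.

Release requests at $-1$ and $1$ at time $0$. The optimal cost is $3$, so the server stays at the origin until time $3$. By symmetry, assume that it serves $1$ first, at a time $\tau_0\ge4$. It must then reach $-1$ before time $3(2+b)$. Hence $\tau_0<4+3b$, and so $b\tau_0<1$.

Let $t_1$ be the first time $t>\tau_0$ at which the server is at the point $bt$. This time exists, and it comes before $-1$ is served. From $bt_1\ge1-(t_1-\tau_0)\ge5-t_1$ we get $t_1>4.11$.

At time $t_1$, release a request at $t_1-2$. The optimal cost becomes $t_1$, attained by going to $-1$ and then moving right. If the server visits $-1$ before the new request, it finishes no earlier than
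\begin{equation}\label{eq:leftfirst}
t_1+(bt_1+1)+(t_1-1)=(2+b)t_1,
\end{equation}
which is too late. So it serves $t_1-2$ first, at a time
\[ \tau_1\ge t_1+(t_1-2-bt_1)>5.33 .\]
It still has to reach $-1$, so $\tau_1+(t_1-1)<(2+b)t_1$. This gives $b\tau_1<0.27t_1+0.22<t_1-2$. Consequently there is a first time $t_2>\tau_1$ at which the server is at $bt_2$, and $-1$ is still unserved then.

At time $t_2$, release a request at $t_2-2$. The optimal cost becomes $t_2$. Visiting $-1$ first is too slow, just as in \eqref{eq:leftfirst}. Visiting $t_2-2$ first finishes no earlier than
\[ t_2+(t_2-2-bt_2)+(t_2-1)=(3-b)t_2-3 .\]
This exceeds $(2+b)t_2$, because $(1-2b)t_2>0.569\cdot5.33>3$. Both orders fail, a contradiction.
\end{proof}

\section{The Upper Bound from \cite{BS}}\label{app:bs}

For completeness, we reproduce the known bound that Theorem~\ref{thm:many} matches.

\begin{proposition}[Lipmann \cite{Lip} for $k=1$; Bonifaci and Stougie \cite{BS}]
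For every $k\ge1$, we have $\rho_k\le1+\sqrt2$.
\end{proposition}
\begin{proof}
Whenever a request is released, send all servers home along shortest paths. When the time $\tau$ reaches $\sqrt2\,\C^\tau$, let them execute $\opt(\tau)$ and stop at the ends of their trajectories.

We check that the servers are always home in time. Suppose that they left at time $\sqrt2\,C$ to execute a solution of cost $C$, and that the next release is at time $t$. Each server is then within distance
\[ \min(t-\sqrt2\,C,\ C)\le(\sqrt2-1)t \]
of the origin. So all are home by time $\sqrt2\,t\le\sqrt2\,\C^t$, and further releases can only postpone the departure. The final execution ends at $1+\sqrt2$ times the optimal cost.
\end{proof}

\end{document}
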